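\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ck}{\mathsf{ck}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\STab}{\mathsf{ShTab}}
\newcommand{\HM}{\mathsf{HM}}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\st}[1]{\mathsf{#1}}
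\newcommand{\fr}{{\ast}}

\begin{document}

\title{Close words and insertion algorithms for queer supercrystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hiroshima defined crystals for the queer Lie superalgebra on the increasing factorizations of involution words and of fpf-involution words. Marberg proved that their connected components are the fibers of two shifted Edelman--Greene insertion maps, and that the recording tableau identifies each component with a crystal of shifted tableaux. We give a short proof of this theorem in both cases. It rests on the observation that Coxeter--Knuth moves preserve the property that two reduced words differ by $0$ or $1$ in each position. This reduces the theorem to deforming one explicit word into a word with distinct letters. The argument needs no Little bumps, transition equations, or analysis of bumping paths.
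\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

This article gives a short proof of the theorem that describes the queer supercrystals attached to involutions in symmetric groups. The elements of these crystals are factorizations of words, and the theorem says that two shifted insertion algorithms split them into connected crystals of tableaux.

A crystal for $\gl_n$, or for the queer Lie superalgebra $\q_n$, may be viewed as a directed graph with weighted vertices and labeled edges. Its connected components are called \emph{full subcrystals}, and it is \emph{normal} if each of them occurs in a tensor power of the standard crystal. The theory for $\q_n$ is due to Grantcharov, Jung, Kang, Kashiwara, and Kim \cite{GJKKK}. Connected normal $\q_n$-crystals can be realized on semistandard shifted tableaux \cite{AO,HPS,Hir18}.

Morse and Schilling \cite{MS} made the increasing factorizations of the reduced words for a permutation into a $\gl_n$-crystal, and showed that the Edelman--Greene correspondence \cite{EG} decomposes it into crystals of tableaux. Hiroshima \cite{Hir} added a queer operator for two variants of reduced words, the \emph{involution words} and the \emph{fpf-involution words} of an involution $\pi$. This gives an ``orthogonal'' $\q_n$-crystal $\cR^\OO_n(\pi)$ and a ``symplectic'' one $\cR^\Sp_n(\pi)$. Each comes with an insertion algorithm $w\mapsto(P^\K(w),Q^\K(w))$ whose outputs are shifted tableaux \cite{HMP4,MHecke,PP}. Marberg \cite[Theorems 3.32 and 3.36]{MBump} proved the following, which settled a conjecture of Hiroshima.

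\begin{theorem*}[Marberg; see Theorem~\ref{main-thm}]
For $\K\in\{\OO,\Sp\}$, two elements of $\cR^\K_n(\pi)$ lie in the same full subcrystal exactly when they have the same image under $P^\K$. On each full subcrystal, $Q^\K$ is an isomorphism onto a crystal of semistandard shifted tableaux. In particular, $\cR^\K_n(\pi)$ is normal.
\end{theorem*}

Marberg's proof carries each component to a crystal of words with distinct letters by composing the involution Little bumps of \cite{HMP3}. It uses the transition trees of \cite{HMP4,HMP5} to reach a Grassmannian involution, and a further sequence of bumps to separate the letters. To show that bumps preserve recording tableaux, it combines results of Hamaker and Young \cite{HY} with a simulation of each insertion algorithm by Coxeter--Knuth moves. Hiroshima \cite{Hir} had earlier shown, by a long direct analysis, that these moves preserve $P^\Sp$. The orthogonal case was later extended to primed words in \cite{MPrimed,MT}, with a further study of bumping paths. We know of no other proof of the theorem.

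Our argument replaces these ingredients by three steps.
\begin{enumerate}
\item Say that two words are \emph{close} if the second is obtained by adding $0$ or $1$ to each letter of the first. A check on three-letter words shows that Coxeter--Knuth moves preserve closeness.
\item Every word extends to a word for a reverse permutation, and the moves connect all words for that permutation. So only one word has to be deformed. In the orthogonal case it consists of runs of consecutive integers, and sliding the runs apart makes its letters distinct. The symplectic word is the orthogonal word plus one, and a second local check shows that these two stay close under all moves.
\item A counting argument shows that corresponding words have the same recording tableau. The theorem then follows from the classical case of permutations.
\end{enumerate}

Several ideas here are borrowed. The plan of reducing to permutations, the treatment of permutations in Lemma~\ref{perm-lem}, and the formula for the queer operator in Lemma~\ref{op-lem} come from \cite{MBump}. The principle that a map commuting with Coxeter--Knuth moves should preserve recording tableaux appears in \cite{HY,MBump}, and comparing descents along sequences of moves is in the spirit of Assaf's dual equivalence graphs \cite{Assaf}. Little \cite{Little} showed that his bumps produce close words. Marberg observes in \cite[\S5.5]{MBump} that close reduced words, and close involution words, have equal recording tableaux. The special role of the longest element goes back to \cite{EG,Haiman92}. Apart from the constructions of the crystals, the results we use without proof are Theorems~\ref{tab-thm} and \ref{braid-thm}--\ref{sw-thm}, all of which predate \cite{MBump}.

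Section~\ref{prelim-sect} fixes notation. Section~\ref{factor-sect} defines the crystals and the insertion algorithms and states the main results. Section~\ref{close-sect} contains the two local checks, and Section~\ref{proof-sect} completes the proofs.

\section{Preliminaries}\label{prelim-sect}

Throughout, $n$ is a positive integer and $[m]=\{1,2,\dots,m\}$.

\subsection{Crystals}

Let $I=\{\overline1,1,\dots,n-1\}$ if $n\geq2$, and let $I=\varnothing$ if $n=1$. Write $\alpha_i=\mathbf e_i-\mathbf e_{i+1}\in\ZZ^n$ and $\alpha_{\overline1}=\alpha_1$. A \emph{$\q_n$-crystal} is a set $\mathcal B$ with a weight map to $\ZZ_{\geq0}^n$ and operators $f_i:\mathcal B\to\mathcal B\sqcup\{0\}$ for $i\in I$, subject to axioms \cite{GJKKK} that we will not need to check. Where it is nonzero, $f_i$ is injective and subtracts $\alpha_i$ from the weight. The \emph{crystal graph} has an edge labeled $i$ from $b$ to $f_i(b)$ whenever $f_i(b)\neq0$. This graph determines the raising operators and the string lengths. Omitting $f_{\overline1}$ leaves a $\gl_n$-crystal.

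An \emph{isomorphism} is a weight-preserving bijection that commutes with every $f_i$, where $0\mapsto0$ by convention. As in \cite{MBump}, a \emph{quasi-isomorphism} is a map that takes each full subcrystal isomorphically onto a full subcrystal.

\subsection{Words}

A \emph{word} is a finite sequence $w=w_1\cdots w_m$ of integers, and $\Des(w)=\{t:w_t>w_{t+1}\}$. The $m$th tensor power of the standard $\q_n$-crystal is the set $\cW_n(m)$ of words of length $m$ with letters in $[n]$. The weight of a word lists the multiplicities of its letters.

To apply $f_i$ for $i\in[n-1]$, read each $i+1$ as ``('' and each $i$ as ``)'', and change the last unmatched $i$ to $i+1$. To apply $f_{\overline1}$, change the first $1$ to $2$, provided that no $2$ precedes it. When these instructions cannot be carried out, the result is $0$.

\subsection{Shifted tableaux}

A \emph{shifted tableau} of strict partition shape $\lambda$ is a filling of the boxes $(i,j)$ with $i\leq j<i+\lambda_i$. Here $i$ is the row, $j$ is the column, and rows are numbered upward. We write $\sh T$ for the shape of $T$, and $\row(T)$ for the word that lists its rows from the top down, each from left to right. The tableau is \emph{increasing} if its entries are integers that strictly increase along rows and columns.

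A shifted tableau is \emph{semistandard} if it has entries in $\{1'<1<2'<2<\cdots\}$ that weakly increase along rows and columns, no primed entry repeats in a row, no unprimed entry repeats in a column, and the diagonal boxes $(i,i)$ are unprimed. Its weight counts, for each $k$, the entries equal to $k$ or $k'$. It is \emph{standard} if its weight is $(1,\dots,1)$, so standard tableaux may have primed entries. Let $\STab_n(\lambda)$ be the set of semistandard shifted tableaux of shape $\lambda$ with entries at most $n$, and let $\STab_n(m)$ be the union of these sets over $|\lambda|=m$.

Haiman's \emph{mixed insertion} \cite{Haiman} builds a tableau $P_\HM(w)\in\STab_n(m)$ from $w\in\cW_n(m)$ by inserting the letters in turn into the first row. A letter inserted into a row or column displaces the first strictly larger entry, or is appended if there is none. An entry displaced from the diagonal acquires a prime. A displaced entry then enters the next row if it is unprimed and the next column if it is primed.

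\begin{theorem}[\cite{AO,HPS,Hir18}]\label{tab-thm}
The set $\STab_n(m)$ has a unique $\q_n$-crystal structure for which $P_\HM:\cW_n(m)\to\STab_n(m)$ is a quasi-isomorphism. Its full subcrystals are the nonempty sets $\STab_n(\lambda)$.
\end{theorem}

\section{Crystals of factorizations}\label{factor-sect}

We treat the two cases together, and write $\K$ for either $\OO$ or $\Sp$.

\subsection{Involution words}

Let $s_x$ be the transposition $(x,x+1)$ of $\ZZ$. An \emph{ascent} of an involution $\pi$ of $\ZZ$ is an integer $x$ with $\pi(x)<\pi(x+1)$. To \emph{apply} an ascent $x$ is to replace $\pi$ by $\pi s_x$ if $x$ and $x+1$ are both fixed points, and by $s_x\pi s_x$ otherwise. Let $1_\OO$ be the identity, and let $1_\Sp$ be the involution that exchanges $2k-1$ and $2k$ for all $k\in\ZZ$.

A \emph{$\K$-word} is a word whose letters can be applied in order starting from $1_\K$, each being an ascent when its turn comes. Let $\cR^\K(\pi)$ be the set of $\K$-words that end at $\pi$. The $\OO$-words are the involution words and the $\Sp$-words are the fpf-involution words \cite{HMP2,HMP5}. A prefix of a $\K$-word is a $\K$-word. Every word with distinct letters is an $\OO$-word, since the set of integers at most $x$ is preserved until the letter $x$ is applied. In an $\Sp$-word, $w_1$ is even, and $w_2$ is even or equal to $w_1\pm1$.

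For $j\geq1$, the \emph{Coxeter--Knuth move} $\ck_j$ acts on positions $j,j+1,j+2$ of a reduced word. It fixes a monotone triple, and otherwise acts by
\[
acb\leftrightarrow cab,\qquad bca\leftrightarrow bac,\qquad a(a+1)a\leftrightarrow(a+1)a(a+1),\qquad\text{where }a<b<c.
\]
The move $\ck_0$ swaps the first two letters of a $\K$-word, with one exception: if $\K=\Sp$ and $w_2=w_1\pm1$, then it replaces $w_2$ by $w_1\mp1$.

\begin{theorem}[{\cite[Theorem 3.1]{HZ}, \cite[Theorem 2.4]{MHecke}}]\label{braid-thm}
Each nonempty set $\cR^\K(\pi)$ consists of reduced words, and is a single class for the equivalence relation generated by $\ck_0$ and the Coxeter braid relations.
\end{theorem}

Let $G_m$ be the group freely generated by involutions $\ck_0,\dots,\ck_{m-2}$. It acts on the $\K$-words of length $m$ and preserves each set $\cR^\K(\pi)$. For $k\leq m$, the subgroup $G_k$ acts on the first $k$ letters only.

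\subsection{Factorizations}

A \emph{factorization} of a word $v$ is a tuple $w=(w^1,\dots,w^n)$ of strictly increasing, possibly empty words with concatenation $v$. Its weight lists the lengths of the factors. Adjacent letters of a reduced word are distinct, so its descent set determines whether it has a factorization of a given weight. Let $\cR^\K_n(\pi)$ be the set of factorizations of words in $\cR^\K(\pi)$.

For $i\in[n-1]$, Morse and Schilling \cite{MS} define $f_i$ on factorizations of reduced words as follows. Go through the letters $b$ of $w^{i+1}$ in decreasing order, pairing each with the least unpaired letter $a>b$ of $w^i$ if there is one. If all letters of $w^i$ get paired, then $f_i(w)=0$. Otherwise, delete the largest unpaired letter $x$ from $w^i$, and add to $w^{i+1}$ the least integer $y\geq x$ that it does not contain. We need only the case $n=2$ of their results.

\begin{theorem}[{\cite[\S6]{EG}, \cite[Theorem 4.11]{MS}}]\label{ms-thm}
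The factorizations of reduced words into two factors form a $\gl_2$-crystal. Two of them lie in the same $f_1$-string if and only if their words are connected by moves $\ck_j$ with $j\geq1$.
\end{theorem}

Hiroshima \cite{Hir} makes $\cR^\K_n(\pi)$ a $\q_n$-crystal by adding the following operator. Set $f_{\overline1}(w)=0$ unless $w^1$ is nonempty and its first letter $x$ is less than every letter of $w^2$. When this condition holds, $f_{\overline1}$ moves $x$ to $w^2$, with one exception: if $\K=\Sp$ and $x+1$ is in $w^1$, then it deletes $x+1$ from $w^1$ and adds $x-1$ to $w^2$.

\subsection{Insertion algorithms}

The tableau $P^\K(w)$ of a $\K$-word $w$ is built by inserting the letters in turn into the first row. When $x$ is inserted into a row or column, let $y$ be the least entry there with $y\geq x$. If there is none, append $x$ and stop. If $y>x$, replace $y$ by $x$ and eject $y$. If $y=x$, change nothing and eject $y+1$. The ejected letter enters the next row or column, respectively.

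These rules are modified when $x$ is inserted into row $i$ and $y$ is in box $(i,i)$. If $\K=\OO$, or if $y>x+1$, then the ejected letter enters column $i+1$. If $\K=\Sp$ and $y=x+1$, then the row is left unchanged and $y+1$ enters column $i+1$.

The tableau $Q^\K(w)$ has the entry $t$ in the box created by inserting $w_t$, with a prime if this insertion ended in a column. A factorization has the same $P^\K$ as its word. Its tableau $Q^\K$ is obtained by replacing each $t$ by the index of the factor containing position $t$, keeping primes.

We drop the superscript $\K$ when it is clear. Two consequences of the definition will be used often. The entries at most $k$ in $Q(w)$ form $Q(w_1\cdots w_k)$. The positions and primes of the other entries depend only on $P(w_1\cdots w_k)$ and the remaining letters.

\begin{theorem}[\cite{HKPWZZ,HMP4,MHecke}]\label{ins-thm}
The following hold for $\K\in\{\OO,\Sp\}$.
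\begin{enumerate}
\item[(a)] The map $w\mapsto(P(w),Q(w))$ is a bijection from $\cR^\K_n(\pi)$ to the pairs $(T,U)$ in which $T$ is increasing, $\row(T)\in\cR^\K(\pi)$, and $U\in\STab_n(\sh T)$. Words correspond to the pairs with $U$ standard.
\item[(b)] Two $\K$-words of length $m$ with the same tableau $P$ lie in the same $G_m$-orbit.
\item[(c)] For a $\K$-word $w$, one has $t\in\Des(w)$ if and only if $Q(w)$ contains $t$ and $(t+1)'$, or contains $t$ and $t+1$ with $t+1$ in a strictly higher row, or contains $t'$ and $(t+1)'$ with $(t+1)'$ in a strictly later column.
\end{enumerate}
\end{theorem}

Part (a) is \cite[Theorem 5.19]{HMP4} and \cite[Theorem 4.5]{MHecke}. Part (b) is \cite[Corollaries 3.22 and 4.12]{MHecke}. Part (c) is \cite[Proposition 2.24]{HKPWZZ} and \cite[Theorem 4.4]{MHecke}.

On words with distinct letters, orthogonal insertion is Sagan--Worley insertion. If $y$ is a factorization of a permutation of $[m]$, let $y^{-1}\in\cW_n(m)$ be the word whose $k$th letter is the index of the factor containing $k$.

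\begin{theorem}[\cite{Haiman,Sagan,Serrano,Worley}]\label{sw-thm}
The following hold for words with distinct letters.
\begin{enumerate}
\item[(a)] If $u$ has $m$ distinct letters, then $P^\OO(gu)=P^\OO(u)$ for all $g\in G_m$.
\item[(b)] If $y$ is a factorization of a permutation of $[m]$, then $Q^\OO(y)=P_\HM(y^{-1})$.
\end{enumerate}
\end{theorem}

Part (a) is the shifted Knuth theorem of Sagan and Worley. Part (b) is Haiman's duality \cite[Theorem 6.10]{Haiman}, combined with the fact that mixed insertion commutes with standardization \cite[\S3]{Serrano}.

\subsection{Main results}

The next two statements are the main results of \cite{MBump}. The symplectic case of the first is due to Hiroshima \cite{Hir}.

\begin{theorem}\label{ck-thm}
Two $\K$-words of length $m$ have the same tableau $P^\K$ if and only if they lie in the same $G_m$-orbit.
\end{theorem}

\begin{theorem}\label{main-thm}
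Let $\K\in\{\OO,\Sp\}$, and suppose the words in $\cR^\K(\pi)$ have length $m$.
\begin{enumerate}
\item[(a)] The nonempty fibers of $P^\K$ on $\cR^\K_n(\pi)$ are exactly its full $\q_n$-subcrystals.
\item[(b)] The map $Q^\K:\cR^\K_n(\pi)\to\STab_n(m)$ is a quasi-isomorphism.
\end{enumerate}
\end{theorem}

By Theorem~\ref{tab-thm}, part (b) has the following consequence.

\begin{corollary}
The $\q_n$-crystals $\cR^\OO_n(\pi)$ and $\cR^\Sp_n(\pi)$ are normal.
\end{corollary}

\section{Close words}\label{close-sect}

This section makes no use of insertion. Its goal is to show that two particular words cannot be told apart from a word with distinct letters by applying moves and reading descents.

\begin{definition}
Let $v$ and $w$ be words of length $m$, each given as an $\OO$-word or as an $\Sp$-word. We call them \emph{twins}, and write $v\approx w$, if $\Des(gv)=\Des(gw)$ for all $g\in G_m$. Here $g$ acts on each word according to its own type.
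\end{definition}

This is an equivalence relation. If $v\approx w$, then $gv\approx gw$ for all $g\in G_m$, and the prefixes of $v$ and $w$ of any given length are twins.

\subsection{Close reduced words}

A pair $(v,w)$ of words of equal length is \emph{close} if $w_t-v_t\in\{0,1\}$ for all $t$. The binary word $w-v$ is its \emph{increment}.

\begin{lemma}\label{close-lem}
Let $(v,w)$ be a close pair of reduced words of length $m$, and let $j\in[m-2]$. Then $\Des(v)=\Des(w)$ and the pair $(\ck_jv,\ck_jw)$ is close. More precisely, in positions $j,j+1,j+2$ one of the following happens.
\begin{enumerate}
\item[(i)] The move fixes both words, or swaps the same two adjacent positions in both.
\item[(ii)] The move is a braid move in both words, and the increment is $000$ or $111$.
\item[(iii)] After a constant is added to all letters, the move is given by a row of this table:
\[
\begin{array}{c|ccc}
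&v&w&w-v\\\hline
\mathrm A&121\leftrightarrow212&231\leftrightarrow213&110\leftrightarrow001\\
\mathrm B&132\leftrightarrow312&232\leftrightarrow323&100\leftrightarrow011\\
\mathrm C&121\leftrightarrow212&132\leftrightarrow312&011\leftrightarrow100\\
\mathrm D&231\leftrightarrow213&232\leftrightarrow323&001\leftrightarrow110
\end{array}
\]
\end{enumerate}
\end{lemma}

\begin{proof}
If $v_t<v_{t+1}$ then $w_t\leq w_{t+1}$, and the inequality is strict because $w$ is reduced. Descents are preserved for the same reason.

Let $abc$ and $\tilde a\tilde b\tilde c$ be the triples of $v$ and $w$ in the given positions. If they are monotone, we are in case (i), so assume they are not. When $a\neq c$, the move swaps two adjacent letters, and the descent set and the sign of $a-c$ determine which two. The numbers $a-c$ and $\tilde a-\tilde c$ differ by at most one. If both are nonzero, then they have the same sign, which gives (i). If both vanish, then $b-a=\tilde b-\tilde a=\pm1$, which gives (ii).

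If only $a-c$ vanishes, we may take $abc$ to be $121$ or $212$. Then $\tilde a\tilde b\tilde c$ is $231$ or $132$ in the first case, and $213$ or $312$ in the second. These are rows A and C. If only $\tilde a-\tilde c$ vanishes, we may take $\tilde a\tilde b\tilde c$ to be $232$ or $323$, and the same enumeration gives rows B and D. In every case the new pair is close.
\end{proof}

\subsection{The orthogonal case}

On $\OO$-words, $\ck_0$ swaps the first two letters, so it also preserves closeness. Lemma~\ref{close-lem} therefore gives:

\begin{corollary}\label{close-cor}
Close $\OO$-words are twins.
\end{corollary}

Fix $r\geq1$, and let $\Lambda=(2r,2r-2,\dots,2)$ and $N=|\Lambda|$. Given integers $a_1,\dots,a_r$ with $a_{i+1}\geq a_i+2$, define
\[
z(a_1,\dots,a_r)=\rho_r\cdots\rho_2\rho_1,\qquad\text{where }\rho_i=a_i(a_i+1)\cdots(a_i+\Lambda_i-1).
\]

\begin{lemma}\label{run-lem}
The word $z(a_1,\dots,a_r)$ is an $\OO$-word, and it is an $\Sp$-word if every $a_i$ is even. In both cases, each letter $x$ is applied to an involution $\pi$ that has $\pi(x)<x$ or fixes both $x$ and $x+1$.
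\end{lemma}

\begin{proof}
Consider the run $\rho_i$, and let $b=1_\K(a_i)$, which is $a_i$ for $\K=\OO$ and $a_i-1$ for $\K=\Sp$. All earlier letters are at least $a_i+2$. So the run begins at an involution that preserves $\{p:p<b\}$, sends $a_i$ to $b$, and also fixes $a_i+1$ if $\K=\OO$. Suppose the letter $x$ of the run meets an involution $\pi$ that preserves $\{p:p<b\}$ and has $\pi(x)=b$. Then $\pi(x+1)>b$, so $x$ is an ascent. Applying it gives an involution that preserves the same set and sends $x+1$ to $b$. The lemma follows by induction.
\end{proof}

Let $z^\OO=z(1,3,\dots,2r-1)$, regarded as an $\OO$-word, and $z^\Sp=z(2,4,\dots,2r)$, regarded as an $\Sp$-word.

\begin{proposition}\label{o-prop}
The word $z^\OO$ is a twin of an $\OO$-word with distinct letters.
\end{proposition}

\begin{proof}
Adding $1$ to each of $a_k,\dots,a_r$ replaces $z(a_1,\dots,a_r)$ by a close $\OO$-word, which is a twin by Corollary~\ref{close-cor}. Doing this $2r$ times for each $k\geq2$ makes the runs disjoint.
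\end{proof}

For $r=2$ two steps are enough: $341234\approx451234\approx561234$.

\subsection{The symplectic case}

The pair $(z^\OO,z^\Sp)$ is close, but $\ck_0$ does not preserve closeness between $\OO$-words and $\Sp$-words in general. For instance, it sends $(13,23)$ to $(31,21)$. We exclude such pairs by an extra condition.

Given an involution $\pi$, say that a point $p\in\ZZ$ is in \emph{state} $\st c$, $\st f$, or $\st o$ (closer, fixed, or opener) according as $\pi(p)<p$, $\pi(p)=p$, or $\pi(p)>p$. Order the states by $\st c<\st f<\st o$. If $x$ is an ascent, then the states of $x$ and $x+1$ are weakly increasing. Indeed, $\pi(x)>x$ forces $\pi(x+1)>x+1$, and $\pi(x+1)<x+1$ forces $\pi(x)<x$. Applying $x$ exchanges these two states, except that $\st{ff}$ becomes $\st{oc}$. No other state changes. The state $\st f$ never occurs for $\Sp$-words.

Label each letter $x$ of a $\K$-word according to the states of $x$ and $x+1$ just before it is applied:
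\[
\st{cc},\ \st{cf}\mapsto1,\qquad\qquad\st{fo},\ \st{oo}\mapsto0,\qquad\qquad\st{co},\ \st{ff}\mapsto\fr.
\]
The sequence of labels is the \emph{pattern} of the word. A binary word \emph{fits} a pattern if the two agree wherever the label is not $\fr$.

\begin{definition}
A close pair $(v,w)$, in which $v$ is an $\OO$-word and $w$ is an $\Sp$-word, is \emph{matched} if its increment fits the patterns of both $v$ and $w$.
\end{definition}

For example, $(124321,234321)$ is matched. Both patterns are $\fr1\fr\fr00$ and the increment is $110000$.

\begin{lemma}\label{match-lem}
If $(v,w)$ is matched, then so is $(\ck_jv,\ck_jw)$ for each move $\ck_j$ with $j\geq0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{braid-thm}, a move does not change the involution reached after the positions on which it acts. So only the labels in those positions can change.

First let $j=0$. In either type, the first letter has label $\fr$. The second letter has label $1$ if it is one more than the first, label $0$ if it is one less, and label $\fr$ otherwise. If $w$ begins with $a(a+1)$, then $v_2=a$, and so $v_1=a-1$. If $w$ begins with $a(a-1)$, then $v_2=a-1$, and so $v_1=a$. The move exchanges these two beginnings,
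\[
\bigl((a-1)a,\ a(a+1)\bigr)\ \longleftrightarrow\ \bigl(a(a-1),\ a(a-1)\bigr),
\]
and both are matched. In the remaining case $|w_1-w_2|\geq2$, and the move swaps the first two letters of both words. All labels involved are $\fr$ unless $|v_1-v_2|=1$. In that event the larger letter has increment $1$ and the smaller has increment $0$, which fits the pattern in either order.

Now let $j\geq1$, and consider the cases of Lemma~\ref{close-lem}. In case (i), two swapped letters differ by at least $2$ and so act on disjoint pairs of points. Labels and increments then travel with the letters.

The other cases involve a braid move, which we write as $121\leftrightarrow212$. Both triples can be applied, so the states of the points $1,2,3$ beforehand are weakly increasing. They are not $\st{fff}$, since $12$ would turn this into $\st{ofc}$. The nine other possibilities give these labels:
\[
\begin{array}{c|ccccccc}
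&\st{ccc},\st{ccf}&\st{foo},\st{ooo}&\st{cco}&\st{coo}&\st{cff}&\st{cfo}&\st{ffo}\\\hline
121&111&000&1\fr\fr&\fr\fr0&11\fr&1\fr0&\fr\fr0\\
212&111&000&\fr\fr1&0\fr\fr&\fr\fr1&0\fr1&00\fr
\end{array}
\]
In each column the following statements hold.
\begin{enumerate}
\item[(1)] Each of $000$ and $111$ fits the upper pattern if and only if it fits the lower one.
\item[(2)] Neither $011$ nor $001$ fits the upper pattern, and neither $100$ nor $110$ fits the lower one.
\item[(3)] $110$ fits the upper pattern if and only if $001$ fits the lower one.
\item[(4)] If no state is $\st f$, then $100$ fits the upper pattern if and only if $011$ fits the lower one.
\end{enumerate}
Statement (1) settles case (ii), and (2) shows that rows C and D do not occur. Statement (3) handles $v$ in row A, and (4) handles $w$ in row B. In each of these two rows it remains to treat the other word. There the letters $1$ and $3$ are swapped and keep their labels and increments, so it is enough to show that the letter $2$ has label $\fr$.

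In row A the move on $w$ is $231\leftrightarrow213$, and no state is $\st f$. The letter $3$ has increment $1$, so it finds the point $3$ in state $\st c$. The letter $1$ has increment $0$, so it finds the point $2$ in state $\st o$. Thus the letter $2$ produced the states $\st{oc}$, and its label is $\fr$.

In row B the move on $v$ is $132\leftrightarrow312$. The letter $1$ has increment $1$, so it leaves the point $2$ in state $\st c$. The letter $3$ has increment $0$, so it leaves the point $3$ in state $\st o$. Thus the letter $2$ meets the states $\st{co}$, and its label is $\fr$.
\end{proof}

\begin{proposition}\label{sp-prop}
The words $z^\OO$ and $z^\Sp$ are twins.
\end{proposition}

\begin{proof}
Their increment is $11\cdots1$, and by Lemma~\ref{run-lem} neither pattern contains $0$. So the pair is matched. By Lemma~\ref{match-lem}, the pair $(gz^\OO,gz^\Sp)$ is close for all $g\in G_N$, and close reduced words have the same descents.
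\end{proof}

\section{Proofs of the main results}\label{proof-sect}

\subsection{Longest words}

Keep $r$, $\Lambda$, and $N$ as above. Let $M=2r+1$ if $\K=\OO$, and $M=2r+2$ if $\K=\Sp$. Let $\omega$ be the involution that reverses $[M]$ and agrees with $1_\K$ elsewhere. We call the elements of $\cR^\K(\omega)$ \emph{longest words}.

\begin{lemma}\label{long-lem}
Every $\K$-word with letters in $[M-1]$ is a prefix of a longest word. All longest words have the same tableau $P$, which has shape $\Lambda$. They form the $G_N$-orbit of $z^\K$, and $Q$ maps them bijectively to the standard shifted tableaux of shape $\Lambda$.
\end{lemma}

\begin{proof}
Given such a word, append ascents from $[M-1]$ for as long as possible. Each step adds inversions in $[M]$, so the process stops, and it can stop only at $\omega$. In particular $z^\K$ extends to a longest word with letters in $[M-1]$. By Theorem~\ref{braid-thm}, all longest words have letters in $[M-1]$ and have a common length, which is at least $N$.

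Let $T$ be the insertion tableau of a longest word, so that $\row(T)$ is also a longest word. If $\K=\Sp$ then $T_{11}\neq1$, since otherwise this odd letter would commute to the front of $\row(T)$. Hence the entries of $T$ lie in $\{d+1,\dots,d+2r\}$, where $d=0$ for $\K=\OO$ and $d=1$ for $\K=\Sp$. As $T$ is increasing, $T_{ij}\geq d+i+j-1$. So every box satisfies $i+j\leq2r+1$, which says that $\sh T\subseteq\Lambda$. There are at least $N$ boxes, so $\sh T=\Lambda$. Each row ends in an entry at most $d+2r$, which forces $T_{ij}=d+i+j-1$ and $\row(T)=z^\K$. The remaining claims follow from Theorem~\ref{ins-thm}(a) and (b).
\end{proof}

\subsection{Reduction to permutations}

Write $\lambda\trianglelefteq\mu$ if $\lambda_1+\dots+\lambda_i\leq\mu_1+\dots+\mu_i$ for all $i$.

\begin{lemma}\label{dom-lem}
If $v\approx w$ and $P$ is constant on the orbit of $w$, then $\sh P(v)\trianglelefteq\sh P(w)$.
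\end{lemma}

\begin{proof}
Let $\lambda=\sh P(v)$. Filling row $i$ with $i$'s gives a semistandard shifted tableau of shape and weight $\lambda$. By Theorem~\ref{ins-thm}(a) and (b), some word $gv$ therefore has a factorization of weight $\lambda$. The word $gw$ has the same descents, so it has one too. The recording tableau of the latter is semistandard, with weight $\lambda$ and shape $\sh P(gw)=\sh P(w)$. Its entries at most $i$ lie in the first $i$ rows, which gives the inequality.
\end{proof}

By Propositions~\ref{o-prop} and \ref{sp-prop}, there is an $\OO$-word $u^\circ$ with distinct letters that is a twin of both $z^\OO$ and $z^\Sp$.

\begin{proposition}\label{q-prop}
One has $Q^\K(gz^\K)=Q^\OO(gu^\circ)$ for all $g\in G_N$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the finite set of pairs $(gz^\K,gu^\circ)$ with $g\in G_N$. The map $P$ is constant on the orbit of $z^\K$ by Lemma~\ref{long-lem}, and on the orbit of $u^\circ$ by Theorem~\ref{sw-thm}(a). Using Lemma~\ref{dom-lem} in both directions gives $\sh P(u^\circ)=\Lambda$. By Theorem~\ref{ins-thm}(a) and (b), $Q$ then maps each of the two orbits bijectively to the standard shifted tableaux of shape $\Lambda$.

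The projection from $\Omega$ to either orbit is $G_N$-equivariant, so its fibers all have the same size. Hence, as $(w,u)$ ranges over $\Omega$, the tableaux $Q(w)$ and the tableaux $Q(u)$ form the same multiset.

We first compare positions. Fix $i$ and $k$, and let $h(U)$ count the entries at most $k$ in the first $i$ rows of $U$. For $(w,u)\in\Omega$, Lemma~\ref{dom-lem} applies to the prefixes of length $k$, by Theorem~\ref{sw-thm}(a). It gives $h(Q(w))\leq h(Q(u))$. The two sides have the same sum over $\Omega$, so they are always equal. As $i$ and $k$ are arbitrary, $Q(w)$ and $Q(u)$ agree up to primes for every $(w,u)\in\Omega$.

We now compare primes. Fix $(w,u)\in\Omega$, and suppose $k$ or $k'$ occupies the box $(i,j)$ in both tableaux. Diagonal entries are unprimed, so assume $i<j$. Let $\lambda$ be the shape of $P(w_1\cdots w_{k-1})$. The top box of $\lambda$ in column $j-1$ is a removable corner, and it lies in row $i$ or higher. By Theorem~\ref{ins-thm}(a) and (b), some $g\in G_{k-1}$ preserves $P(w_1\cdots w_{k-1})$ and puts the entry $k-1$ of $Q(gw)$ in this corner. By the previous paragraph, $k-1$ occupies the same corner in $Q(gu)$. By Theorem~\ref{sw-thm}(a), $g$ also preserves $P(u_1\cdots u_{k-1})$. So passing from $(w,u)$ to $(gw,gu)$ changes neither the box nor the prime of $k$ in either tableau.

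In both $Q(gw)$ and $Q(gu)$, the entry $k$ now lies weakly below and strictly to the right of $k-1$. In this situation Theorem~\ref{ins-thm}(c) says that $k$ is primed if and only if $k-1$ is a descent. Since $\Des(gw)=\Des(gu)$, the primes agree.
\end{proof}

\begin{theorem}\label{model-thm}
Let $v$ be a $\K$-word of length $m$. There is a permutation $u$ of $[m]$, regarded as an $\OO$-word, such that $u\approx v$ and
\[
Q^\K(gv)=Q^\OO(gu)\qquad\text{and}\qquad P^\K(gv)=P^\K(v)\qquad\text{for all }g\in G_m.
\]
\end{theorem}

\begin{proof}
Adding an even integer to all letters commutes with the moves and with insertion. So we may assume that the letters of $v$ lie in $[2r]$ for some $r$. By Lemma~\ref{long-lem} there is a longest word $vx=g_0z^\K$. Write $g_0u^\circ=ux'$ with $u$ of length $m$. Then $u\approx v$, and Proposition~\ref{q-prop} gives
\begin{equation}\label{ext-eq}
Q\bigl((gv)x\bigr)=Q\bigl((gu)x'\bigr)\qquad\text{for all }g\in G_m.
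\end{equation}
Restricting to the entries at most $m$ gives $Q(gv)=Q(gu)$.

By Theorem~\ref{sw-thm}(a), the entries greater than $m$ on the right side of \eqref{ext-eq} do not depend on $g$. So $Q((gv)x)$ and $Q(vx)$ agree in these entries, and $Q(gv)$ has the shape of $P(v)$. By Theorem~\ref{ins-thm}(a), there is a $\K$-word $v'$, for the same involution as $v$, with $P(v')=P(v)$ and $Q(v')=Q(gv)$. The longest words $v'x$ and $(gv)x$ then have the same recording tableau, so they are equal by Lemma~\ref{long-lem}. Thus $P(gv)=P(v')=P(v)$.

Finally, relabel the letters of $u$ by $1,\dots,m$ in increasing order. Since they are distinct, this commutes with the moves and preserves descents and recording tableaux.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ck-thm}]
Combine Theorem~\ref{model-thm} with Theorem~\ref{ins-thm}(b).
\end{proof}

\subsection{Crystal operators}

It remains to see that the crystal operators are determined by moves and descents, and to treat permutations.

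\begin{lemma}\label{op-lem}
Fix $i\in I$ and a weight $\beta$ with sum $m$. There is a set $H\subseteq G_m$, independent of $\K$, with the following property. Let $w$ be a factorization of weight $\beta$ of a $\K$-word $v$. If $g\in H$ and $gv$ has a factorization of weight $\beta-\alpha_i$, then this factorization is $f_i(w)$. If there is no such $g$, then $f_i(w)=0$.
\end{lemma}

\begin{proof}
For $i\in[n-1]$, let $H$ be generated by the moves $\ck_j$ with $j\geq1$ whose three positions lie in factors $i$ and $i+1$. The operator $f_i$ acts as $f_1$ on $(w^i,w^{i+1})$, and the elements of an $f_1$-string have distinct weights. So the claim follows from Theorem~\ref{ms-thm}.

For $i=\overline1$, write $w^1=a_1\cdots a_p$. Take $H=\varnothing$ if $p=0$, and $H=\{1\}$ if $p=1$. In these cases the claim is the definition of $f_{\overline1}$. For $p\geq2$, take $H=\{\ck_{p-2}\cdots\ck_1\ck_0\}$. This element changes $w^1$ to
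\[
\begin{cases}
a_1a_3\cdots a_p\,(a_1-1)&\text{if $\K=\Sp$ and $a_2=a_1+1$},\\
a_2a_3\cdots a_p\,a_1&\text{otherwise}.
\end{cases}
\]
The required factorization exists exactly when the last letter displayed is less than every letter of $w^2$. This agrees with the definition of $f_{\overline1}$, provided that $w^2$ cannot begin with $a_1$ in the first case. If it did, then $v$ would be braid equivalent to a word starting with $a_1(a_1+1)a_1$, and hence to one starting with the odd letter $a_1+1$. This contradicts Theorem~\ref{braid-thm}.
\end{proof}

\begin{lemma}\label{perm-lem}
If $y$ is a factorization of a permutation of $[m]$, regarded as an $\OO$-word, then $Q^\OO(f_i(y))=f_i(Q^\OO(y))$ for all $i\in I$.
\end{lemma}

\begin{proof}
The letters of the factor $y^k$ are the positions of $k$ in $y^{-1}$. For $i\in[n-1]$, the pairing of $y^{i+1}$ with $y^i$ is therefore the matching of parentheses in $y^{-1}$. Since the letters are distinct, $f_i$ moves the largest unpaired letter of $y^i$ to $y^{i+1}$ without changing it. This turns the last unmatched $i$ of $y^{-1}$ into $i+1$. Likewise, $f_{\overline1}$ turns the first $1$ of $y^{-1}$ into $2$ if no $2$ precedes it, and otherwise gives $0$. So $y\mapsto y^{-1}$ commutes with every $f_i$. Now apply Theorems~\ref{sw-thm}(b) and \ref{tab-thm}.
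\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-thm}]
Let $w\in\cR^\K_n(\pi)$ be a factorization of the word $v$, and choose $u$ as in Theorem~\ref{model-thm}. Since $\Des(u)=\Des(v)$, the permutation $u$ has a factorization $y$ with the same weight as $w$, and $Q(y)=Q(w)$.

Fix $i\in I$. Since $u\approx v$, Lemma~\ref{op-lem} shows that $f_i(w)$ and $f_i(y)$ are either both $0$, or are factorizations of equal weight of $gv$ and $gu$ for some $g\in G_m$. In both cases, Theorem~\ref{model-thm} and Lemma~\ref{perm-lem} give
\[
Q(f_i(w))=Q(f_i(y))=f_i(Q(y))=f_i(Q(w)).
\]
In the second case we also have $P(f_i(w))=P(gv)=P(w)$.

Thus $P$ is constant along the edges of the crystal graph, and each nonempty fiber $F$ of $P$ is a union of full subcrystals. Let $\lambda$ be the shape of $P$ on $F$. By Theorem~\ref{ins-thm}(a), $Q$ is a weight-preserving bijection $F\to\STab_n(\lambda)$. It commutes with every $f_i$, so it is an isomorphism. Its target is a full subcrystal by Theorem~\ref{tab-thm}, so $F$ is connected. This proves both parts.
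\end{proof}

\begin{remark}
The proof also relates the two insertion algorithms. By Lemma~\ref{long-lem} and Proposition~\ref{q-prop}, the rule $gz^\OO\mapsto gz^\Sp$ is a well-defined bijection from the involution words for the reversal of $[2r+1]$ to the fpf-involution words for the reversal of $[2r+2]$, and it preserves recording tableaux. By Lemma~\ref{match-lem}, it increases each letter by $0$ or $1$. For example, it sends $124321$ to $234321$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Assaf} S. Assaf, Dual equivalence graphs I: a new paradigm for Schur positivity, \emph{Forum Math. Sigma} 3 (2015), e12.

\bibitem{AO} S. Assaf and E. K. Oguz, Toward a local characterization of crystals for the quantum queer superalgebra, \emph{Ann. Comb.} 24 (2020), 3--46.

\bibitem{EG} P. Edelman and C. Greene, Balanced tableaux, \emph{Adv. Math.} 63 (1987), 42--99.

\bibitem{GJKKK} D. Grantcharov, J. H. Jung, S.-J. Kang, M. Kashiwara, and M. Kim, Crystal bases for the quantum queer superalgebra and semistandard decomposition tableaux, \emph{Trans. Amer. Math. Soc.} 366 (2014), 457--489.

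\bibitem{Haiman} M. D. Haiman, On mixed insertion, symmetry, and shifted Young tableaux, \emph{J. Combin. Theory Ser. A} 50 (1989), 196--225.

\bibitem{Haiman92} M. D. Haiman, Dual equivalence with applications, including a conjecture of Proctor, \emph{Discrete Math.} 99 (1992), 79--113.

\bibitem{HKPWZZ} Z. Hamaker, A. Keilthy, R. Patrias, L. Webster, Y. Zhang, and S. Zhou, Shifted Hecke insertion and the $K$-theory of $OG(n,2n+1)$, \emph{J. Combin. Theory Ser. A} 151 (2017), 207--240.

\bibitem{HMP2} Z. Hamaker, E. Marberg, and B. Pawlowski, Involution words II: braid relations and atomic structures, \emph{J. Algebraic Combin.} 45 (2017), 701--743.

\bibitem{HMP3} Z. Hamaker, E. Marberg, and B. Pawlowski, Transition formulas for involution Schubert polynomials, \emph{Selecta Math.} 24 (2018), 2991--3025.

\bibitem{HMP4} Z. Hamaker, E. Marberg, and B. Pawlowski, Schur $P$-positivity and involution Stanley symmetric functions, \emph{Int. Math. Res. Not.} (2019), 5389--5440.

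\bibitem{HMP5} Z. Hamaker, E. Marberg, and B. Pawlowski, Fixed-point-free involutions and Schur $P$-positivity, \emph{J. Comb.} 11 (2020), 65--110.

\bibitem{HY} Z. Hamaker and B. Young, Relating Edelman--Greene insertion to the Little map, \emph{J. Algebraic Combin.} 40 (2014), 693--710.

\bibitem{HPS} G. Hawkes, K. Paramonov, and A. Schilling, Crystal analysis of type $C$ Stanley symmetric functions, \emph{Electron. J. Combin.} 24(3) (2017), P3.51.

\bibitem{Hir18} T. Hiroshima, $\mathfrak q$-crystal structure on primed tableaux and on signed unimodal factorizations of reduced words of type $B$, \emph{Publ. Res. Inst. Math. Sci.} 55 (2019), 369--399.

\bibitem{Hir} T. Hiroshima, Queer supercrystal structure for increasing factorizations of fixed-point-free involution words, arXiv:1907.10836.

\bibitem{HZ} J. Hu and J. Zhang, On involutions in symmetric groups and a conjecture of Lusztig, \emph{Adv. Math.} 287 (2016), 1--30.

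\bibitem{Little} D. P. Little, Combinatorial aspects of the Lascoux--Sch\"utzenberger tree, \emph{Adv. Math.} 174 (2003), 236--253.

\bibitem{MHecke} E. Marberg, A symplectic refinement of shifted Hecke insertion, \emph{J. Combin. Theory Ser. A} 173 (2020), 105216; arXiv:1901.06771.

\bibitem{MBump} E. Marberg, Bumping operators and insertion algorithms for queer supercrystals, \emph{Selecta Math.} 28 (2022); arXiv:1910.02261.

\bibitem{MPrimed} E. Marberg, Shifted insertion algorithms for primed words, arXiv:2104.11437.

\bibitem{MT} E. Marberg and K. H. Tong, Highest weight crystals for Schur $Q$-functions, arXiv:2112.02848.

\bibitem{MS} J. Morse and A. Schilling, Crystal approach to affine Schubert calculus, \emph{Int. Math. Res. Not.} (2016), 2239--2294.

\bibitem{PP} R. Patrias and P. Pylyavskyy, Dual filtered graphs, \emph{Algebr. Comb.} 1 (2018), 441--500.

\bibitem{Sagan} B. E. Sagan, Shifted tableaux, Schur $Q$-functions, and a conjecture of R. Stanley, \emph{J. Combin. Theory Ser. A} 45 (1987), 62--103.

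\bibitem{Serrano} L. Serrano, The shifted plactic monoid, \emph{Math. Z.} 266 (2010), 363--392.

\bibitem{Worley} D. R. Worley, \emph{A theory of shifted Young tableaux}, Ph.D. thesis, MIT, 1984.

\end{thebibliography}

\end{document}
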